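\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\MCG{\mathrm{MCG}}
\def\Hom{\mathrm{Hom}}
\def\RE{\operatorname{Re}}
\def\IM{\operatorname{Im}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\Sph{\mathbb{S}^2}
\def\th{\vartheta}
\def\bth{\boldsymbol{\vartheta}}
\def\brho{\bar\rho}
\def\kk{\mathbf{k}}
\def\e{\varepsilon}

\title{On the decorated representations that are\\ monodromies of spherical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

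\begin{document}
\maketitle

\begin{abstract}\noindent
Mondello and Panov asked which decorated $\SU_2$-representations of a punctured surface group are monodromies of spherical metrics with conical points of assigned angles. We answer this question for all representations with infinite image in positive genus. In genus zero we answer it for all representations with infinite image, apart from certain finite mapping class group orbits that require four, five or six non-integral angles. For dense image the Gauss--Bonnet inequality is then the only obstruction, with one exception: a two-dimensional family of representations on the torus with angles $2\pi\alpha$ and $2\pi(\alpha+1)$. For coaxial and dihedral image the answer depends only on which conical points the decoration sends to which pole.
\end{abstract}

\section{Introduction}

Let $S$ be a closed, connected, oriented surface of genus $g$ with marked points $x_1,\dots,x_n$. A spherical metric with angles $2\pi\bth=(2\pi\th_1,\dots,2\pi\th_n)$ is a metric of curvature $1$ on $\dot S=S\setminus\{x_1,\dots,x_n\}$ with a conical point of angle $2\pi\th_i$ at $x_i$. Its developing map determines a monodromy homomorphism, which lifts to $\SU_2$, together with the positions in $\Sph$ of the developed conical points. In \cite{MP} Mondello and Panov call such a pair a \emph{decorated representation}.

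They prove that, outside a few special cases, the non-coaxial decorated representations with given $\bth$ form a dense connected manifold \cite[Theorem $\widehat{\rm IV}$]{MP}. They also prove necessary conditions for a decorated representation to come from a metric: it must be non-elementary, and its decoration must take at least three values \cite[Theorem $\widehat{\rm VII}$]{MP}. Finally, they note that by ergodicity almost every representation is a monodromy as soon as one is. They ask exactly which decorated representations are monodromies (see the Question in \cite[Section 1.2]{MP}).

The aim of this paper is to replace these necessary conditions, and the words ``almost every'', by an exact criterion. Theorem \ref{thm:dense} treats representations with dense image, and Theorem \ref{thm:dihedral} treats the other representations with infinite image. The cases that remain open are listed in Remark \ref{rmk:open}.

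Section \ref{sec:def} collects three deformation lemmas. In Section \ref{sec:orbits} we describe closures of mapping class group orbits. The two theorems are proved in Sections \ref{sec:dense} and \ref{sec:dihedral}.

\subsection{Setting}

\noindent{\bf Surface and angles.} We assume $n\ge1$ and $2g-2+n>0$, and we fix $\bth\in\RR_{>0}^n$. The point $x_i$ is \emph{integral} if $\th_i\in\ZZ$, and $m$ is the number of non-integral points. We put
\[
\chi(\bth)=2-2g+\sum_{i=1}^n(\th_i-1),\qquad J=\sum_{\th_i\in\ZZ}(\th_i-1).
\]
A spherical metric has area $2\pi\chi(\bth)$, so it can exist only if $\chi(\bth)>0$.

\smallskip\noindent{\bf Fundamental group.} A \emph{standard basis} of $\Pi=\pi_1(\dot S)$ is a system of simple loops $\mu_j,\nu_j,\beta_i$ in the usual position, with $\prod_j[\mu_j,\nu_j]\prod_i\beta_i=1$. The pure mapping class group is denoted by $\MCG$.

\smallskip\noindent{\bf Quaternions.} We view $\SU_2$ as the unit quaternions and $\Sph$ as the imaginary unit quaternions. A bar denotes the image in $\SO_3$. Thus $\bar q$ is a half-turn if and only if $\RE q=0$.

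\smallskip\noindent{\bf Decorations.} A \emph{decorated homomorphism} is a pair $(\rho,u)$, where $\rho:\Pi\to\SU_2$ is a homomorphism and $u$ is a $\brho$-equivariant map from the conjugates of $\beta_1,\dots,\beta_n$ to $\Sph$, such that
\[
\rho(\beta_i)=-\exp(\pi\th_i\,u(\beta_i))\qquad\text{for all } i.
\]
This $u$ is the normalized decoration $\hat A$ of \cite{MP}. If $x_i$ is non-integral, then $\rho$ determines $u(\beta_i)$. Otherwise $\rho(\beta_i)=(-1)^{\th_i-1}$ and $u(\beta_i)$ is arbitrary. We write $\Hom_{\bth}$ for the space of homomorphisms that admit a decoration, and $X$ for the space of conjugacy classes of the non-coaxial ones. By \cite[Theorem III, Proposition VI]{MP}, $X$ is a real-analytic symplectic manifold.

\smallskip\noindent{\bf Geometric pairs.} We call $(\rho,u)$ \emph{geometric} if some spherical metric with angles $2\pi\bth$ has a $\brho$-equivariant developing map whose limit at the end fixed by $\beta_i$ is $u(\beta_i)$, for all $i$. This depends only on $(\brho,u)$. Every spherical metric gives such a pair, by \cite[Theorem $\widehat{\rm VII}$(o)]{MP}.

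\subsection{Main results}

\subsubsection{Dense image}

\begin{definition}[Obstructed homomorphisms]
A homomorphism $\rho\in\Hom_{\bth}$ is \emph{obstructed} if $g=1$ and, up to renumbering the points,
\[
\bth=(\alpha,\alpha+1,1,\dots,1)\ \text{ with }2\alpha\notin\ZZ,\qquad \rho(\beta_1)=-\rho(\beta_2)\ \text{ for some standard basis.}
\]
\end{definition}

Any pair $\rho(\mu_1),\rho(\nu_1)$ with commutator $-\rho(\beta_1)^{-2}$ is allowed here. So the obstructed representations form a two-dimensional family in the four-dimensional space $X$, and most of them have dense image.

\begin{mainthm}[Representations with dense image]\label{thm:dense}
Let $(\rho,u)$ be a decorated homomorphism such that $\rho$ has dense image. If $g=0$ and $m\geq4$, assume that the $\MCG$-orbit of $[\rho]$ is infinite. Then $(\rho,u)$ is geometric if and only if $\chi(\bth)>0$ and $\rho$ is not obstructed.
\end{mainthm}

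The assumption in genus zero is automatic for $m\ge7$, by Bronstein--Maret \cite[Theorem C]{BM}. It cannot be removed in general (Example \ref{ex:sphere}).

When all $\th_i$ are integers, Le Fils \cite{LF} determined the undecorated monodromies, including those with finite image. We follow his strategy of combining openness with a description of orbit closures. Faraco--Gupta \cite[Corollary D]{FG} allow non-integral angles, but prescribe them only modulo $2\pi$.

\subsubsection{Coaxial and dihedral image}

Suppose that the image of $\rho$ is infinite but not dense. Then $\brho$ preserves a unique axis, which we take to be $\pm\kk$. We say that $\rho$ is \emph{coaxial} if $\brho$ fixes $\kk$, and \emph{dihedral} otherwise. Call $x_i$ \emph{polar} if $u(\beta_i)=\eta_i\kk$ with $\eta_i=\pm1$. At a non-polar point $2\th_i\in\ZZ$, and in the coaxial case $\th_i\in\ZZ$. Put
\[
s=\chi(\bth)-\sum_{x_i\text{ polar}}\th_i
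\qquad\text{and, in the coaxial case,}\qquad r=\sum_{x_i\text{ polar}}\eta_i\th_i .
\]
We will see that these numbers are integers.

\begin{definition}[Model differentials]
Let $s\ge0$. A \emph{model differential} is a meromorphic differential on a compact Riemann surface of genus $g$ with the following zeros and poles, and no others.
\begin{itemize}
\item[(a)] In the coaxial case it is a $1$-form. It has a zero of order $\th_i-1$ for each non-polar $x_i$, a simple pole of residue $\eta_i\th_i$ for each polar $x_i$, and $s$ more simple poles of residue $\pm1$.
\item[(b)] In the dihedral case it is a quadratic differential that is not a square. It has a point of order $2\th_i-2$ for each non-polar $x_i$, a double pole of quadratic residue $\th_i^2$ for each polar $x_i$, and $s$ more double poles of quadratic residue $1$.
\end{itemize}
\end{definition}

\begin{mainthm}[Infinite coaxial and dihedral representations]\label{thm:dihedral}
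Suppose that the image of $\rho$ is infinite and not dense. Then $(\rho,u)$ is geometric if and only if $\chi(\bth)>0$, $s\ge0$ and a model differential exists. For $g\geq1$ this reads as follows.
\begin{itemize}
\item[(i)] A coaxial $(\rho,u)$ is geometric if and only if $\chi(\bth)>0$ and $s\geq|r|$.
\item[(ii)] A dihedral $(\rho,u)$ is geometric if and only if $\chi(\bth)>0$ and $s\ge0$, except in the following case, in which it is not geometric: $g=1$, the number $p$ of double poles is even, their residues are all equal, and the list of non-polar $\th_i$ different from $1$ is $(p+1)$ or $\left(\frac{p+1}2,\frac{p+3}2\right)$.
\end{itemize}
For $g=0$ the same inequalities are necessary. They are sufficient except for the patterns of orders and residues listed in \cite[Theorems 3.2 and 3.4]{GT}.
\end{mainthm}

The link between such metrics and differentials is due to Eremenko \cite{Er} and Song--Cheng--Li--Xu \cite{SCLX}. Gendron--Tahar \cite{GT} used it to find the angles for which \emph{some} coaxial or dihedral metric exists. Theorem \ref{thm:dihedral} adds that one such metric forces \emph{every} infinite representation with the same polar data to be geometric.

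In particular we obtain a converse to \cite[Theorem $\widehat{\rm VII}$(i)]{MP}.

\begin{maincor}[Angles that are not multiples of $\pi$]\label{cor}
Assume that $g\ge1$ or $n\ge7$, that $\chi(\bth)>0$, and that $2\th_i\notin\ZZ$ for all $i$. A pair $(\rho,u)$ with infinite image is geometric if and only if $u$ takes at least three values and $\rho$ is not obstructed.
\end{maincor}

\begin{remark}[What remains open]\label{rmk:open}
Two classes of representations are not treated here. The first is that of finite image. Already for trivial $\brho$, the question is the Hurwitz existence problem for branched covers of the sphere. The second consists of the finite orbits with dense image, for $g=0$ and $m\in\{4,5,6\}$. These orbits are classified (see \cite{BM}), but we do not determine which of them are geometric.
\end{remark}

\section{Deformations of spherical surfaces}\label{sec:def}

The three lemmas of this section are versions of standard arguments. Being geometric is clearly invariant under conjugation and under $\MCG$.

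\begin{lemma}[Openness]\label{lem:open}
For fixed $\bth$, the geometric pairs form an open set.
\end{lemma}
\begin{proof}
Triangulate a spherical surface with decorated monodromy $(\rho,u)$ by small convex triangles, with all $x_i$ among the vertices. Lift the triangulation to the completed universal cover. Given $(\rho',u')$ close to $(\rho,u)$, map the vertices to $\Sph$ in a $\brho'$-equivariant way: use $u'$ at the conical points, and keep the old position for one lift of each other vertex. The new triangles are still convex and positively oriented, so they glue to a spherical surface. The angle at each vertex is close to the old one and congruent to it modulo $2\pi$. Hence it is unchanged.
\end{proof}

\begin{lemma}[Moving the decoration at an integral point]\label{lem:push}
Let $x_i$ be integral and let $R$ lie in the closure of $\brho(\Pi)$. Replacing $u(\beta_i)$ by $Ru(\beta_i)$, and keeping $u(\beta_j)$ for $j\ne i$, does not affect whether $(\rho,u)$ is geometric.
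\end{lemma}
\begin{proof}
The homomorphism $\brho$ defines a flat $\Sph$-bundle on $\dot S\cup\{x_i\}$, and the decoration at $x_i$ is a point of the fibre over $x_i$. The mapping class that pushes $x_i$ along a loop is isotopic to the identity on $\dot S\cup\{x_i\}$. So it preserves the bundle and the other decorations, and acts on that fibre by parallel transport. This proves the claim for $R\in\brho(\Pi)$. The general case follows from Lemma \ref{lem:open}.
\end{proof}

Hence, if $\rho$ has dense image, either all of its decorations are geometric or none is. In the first case we say that $\rho$ is geometric.

\begin{lemma}[Splitting a conical point]\label{lem:split}
Let $t>0$ and $j\in\ZZ_{\ge0}$. A conical point of angle $2\pi(t+j)$ can be replaced by two nearby points of angles $2\pi t$ and $2\pi(j+1)$. This does not change the $\SO_3$-monodromy, nor the developed position of the first point.
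\end{lemma}
\begin{proof}
Locally the developing map is $f_0(z)=z^{t+j}$. Put
$f_\e(z)=(t+j)\int_0^z\zeta^{t-1}(\zeta-\e)^j\,d\zeta=z^tp_\e(z)$.
Here $p_\e$ is a polynomial that tends to $z^j$ as $\e\to0$. The metric developed by $f_\e$ has the required angles at $0$ and $\e$ and is smooth elsewhere. On a fixed annulus $f_\e=f_0\circ\phi_\e$, where $\phi_\e(z)=z(p_\e(z)/z^j)^{1/(t+j)}$ is close to the identity. So the new disk can be glued in place of the old one.
\end{proof}

\section{Closures of mapping class group orbits}\label{sec:orbits}

We begin with an elementary computation.

\begin{lemma}[A basis adapted to a handle]\label{lem:basis}
Suppose that $M,N\in\SU_2$ do not commute. Put $K=[M,N]$ and $P=(1-K^{-1})/|1-K^{-1}|$. Then $P^2=-K^{-1}$ and $\RE P>0$, and $1,M,MN,MNM$ is a real basis of the quaternions. Moreover, $q\in\SU_2$ satisfies $\RE(Mq)=\RE(MNq)=\RE(MNMq)=0$ if and only if $q=\pm P$.
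\end{lemma}
\begin{proof}
The first two claims are immediate. Since $M^{-1}K$ is conjugate to $M^{-1}$, the quaternion $M$ is orthogonal to $1-K$. So are $MN$ and $MNM$, because $[MN,N]=[MNM,NM]=K$. These three quaternions are independent, since $1,N,NM$ are. Hence they span $(1-K)^\perp$, which does not contain $1$. Finally $\RE(Cq)=\langle C,q^{-1}\rangle$ for every quaternion $C$, and $P^{-1}$ is proportional to $1-K$.
\end{proof}

In positive genus, once a standard basis is chosen, $M,N,K,P$ will refer to $M=\rho(\mu_1)$ and $N=\rho(\nu_1)$. The goal of this section is the following result.

\begin{proposition}[Orbit closures]\label{prop:orbit}
Let $\rho$ be as in Theorem \ref{thm:dense}. Then the $\MCG$-orbit of $[\rho]$ is dense in $X$, or else there is a standard basis in which $M$ has infinite order, $M$ and $N$ generate a dense subgroup, $\bar P^2\neq1$, and one of the following holds.
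\begin{itemize}
\item[(E1)] $g=1$ and $m=2$. Calling $x_1,x_2$ the non-integral points, $\rho(\beta_1)=(-1)^{J+1}\rho(\beta_2)=\pm P$.
\item[(E2)] $g=2$, $m=0$, $J$ is odd, $\rho(\mu_2)=\pm P$, and $\rho(\nu_2)$ is orthogonal to $1$ and to $P$.
\end{itemize}
\end{proposition}

We do not claim this dichotomy as new. Density was stated in positive genus by Previte--Xia \cite{PX}, and holds for the four-punctured sphere by Cantat--Loray \cite{CL}. Golsefidy--Tamam \cite{GoTa,GoTa2} discovered that there are exceptions on the twice-punctured torus and in genus two, and described orbit closures in general. Since we need the exceptions in the explicit form above, we give a short independent proof. Like \cite{GX}, it is based on twist flows.

\subsection{Moving and frozen curves}

For a simple closed curve $\gamma$ put $f_\gamma=\RE\rho(\gamma)$, a function on $X$. We use three known facts.
\begin{itemize}
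\item Up to a constant rescaling of time, the Hamiltonian flow $\Phi^\gamma_t$ of $f_\gamma$ bends $\rho$ along $\gamma$ by $\exp(t\IM\rho(\gamma))$ \cite{Go86,GX}. It is complete and analytic. The Dehn twist about $\gamma$ bends by $\rho(\gamma)$. So if $\rho(\gamma)$ has infinite order, the flow line of $[\rho]$ lies in the closure of its orbit.
\item $\MCG$ acts ergodically on $X$ for the symplectic measure \cite{Go97,GX}.
\item The torsion elements of a finitely generated linear group have bounded order (Selberg's lemma).
\end{itemize}

Let $Z\subseteq X$ be the closure of the orbit of $[\rho]$. A \emph{family} is an analytic map $F:\RR^k\to X$ with $F(0)=[\rho]$ and image in $Z$. In each case below we start from a flow line $F_0(t)=\Phi^\gamma_t[\rho]$ with $\rho(\gamma)$ of infinite order. Among the families that restrict to $F_0$ on the first axis, choose $F$ of maximal rank. Let $W$ be the image of a small ball on which this rank is attained. It is a connected analytic submanifold of $X$ contained in $Z$.

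An analytic identity holds on $W$ if and only if it holds on the whole image of $F$. In that case it holds along $F_0$, and in particular at $[\rho]$. Call $\gamma$ \emph{frozen} if $f_\gamma$ is constant on $W$, and \emph{moving} otherwise.

\begin{lemma}[Moving curves]\label{lem:moving}
\begin{itemize}
\item[(i)] The flow of a moving curve is tangent to $W$.
\item[(ii)] If the differentials $df_\gamma$ of the moving curves span the cotangent space of $X$ at some point of $W$, then $Z=X$.
\item[(iii)] If a moving curve $\gamma$ crosses a frozen curve $\delta$ exactly once, then $f_\delta$ and $f_{\gamma'}$ vanish on $W$, where $\gamma'$ is the image of $\gamma$ under the Dehn twist about $\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $f_\gamma\circ F$ is non-constant, then $\gamma$ has infinite order at $F(y)$ for a dense set of $y$. So $(y,t)\mapsto\Phi^\gamma_t(F(y))$ is a family, and its rank cannot exceed that of $F$.

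(ii) By (i) and the non-degeneracy of the symplectic form, $W$ is open in $X$. So the closed invariant set $Z$ has positive measure. By ergodicity it has full measure, and hence equals $X$.

(iii) Base both curves at their crossing point. By (i), the real part of $\rho(\delta)\exp(t\IM\rho(\gamma))$ is independent of $t$ at every point of $W$. So $\rho(\delta)$ is orthogonal to $1$ and to $\rho(\gamma)$ wherever $\rho(\gamma)\neq\pm1$, hence on all of $W$. Since $\gamma'=\gamma\delta^{\pm1}$, the claim follows.
\end{proof}

\subsection{Genus zero}

\begin{proof}[Proof of Proposition \ref{prop:orbit} for $g=0$]
The integral points have central monodromy, so we erase them. Density of the image forces $m\ge3$. If $m=3$ then $X$ is a point, since a spherical triangle is determined by its sides. So let $m\geq4$.

Write $\rho(\beta_i)=c_i+s_iu_i$ with $u_i=u(\beta_i)$, where $c_i$ and $s_i\ne0$ are constants. An \emph{arc} will be a simple arc $e$ joining distinct punctures $x_i,x_j$. Let $\gamma_e$ be the boundary of a neighbourhood of $e$. Choosing $\beta_i,\beta_j$ along $e$, we have $f_{\gamma_e}=c_ic_j-s_is_j\langle u_i,u_j\rangle$. We call $e$ moving or frozen when $\gamma_e$ is. Two arcs are \emph{adjacent} if they share one endpoint and are otherwise disjoint.

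\emph{Step 1: some arc is moving.}
The Gram matrix of the $u_i$ determines $[\rho]$ up to two possibilities. As the orbit is infinite, $f_{\gamma_e}(\rho)$ takes infinitely many values as $e$ varies. Only finitely many values occur when $\rho(\gamma_e)$ has finite order, or when $\rho$ is coaxial on one side of $\gamma_e$. Pick an arc $e$ avoiding these values, and let $F_0$ be the flow line of $\gamma_e$. In a basis adapted to $e$, the flow rotates $u_i,u_j$ about the axis of $\rho(\gamma_e)$ and fixes the other $u_l$. The vector $u_j$ and some $u_l$ are off this axis. So $\langle u_j,u_l\rangle$ is not constant, and the corresponding arc is moving.

\emph{Step 2: if a moving arc $x_ix_j$ is adjacent to a frozen arc $x_jx_l$, then $c_i=c_j=0$ and $u_l\perp u_i,u_j$ on $W$.}
Put $y=\langle u_i,u_j\rangle$, which is non-constant on $W$. Work where $y\ne\pm1$. The flow of the first arc fixes $u_l$ and rotates $u_j$ about
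\[
v=c_js_iu_i+c_is_ju_j\pm s_is_j\,u_i\times u_j ,
\]
which is not parallel to $u_j$. It preserves $\langle u_j,u_l\rangle$, so $u_l$ is parallel to $v$. Hence $\langle u_j,v\rangle^2/|v|^2$ is a constant $\lambda\geq0$, that is,
\[
(c_js_iy+c_is_j)^2=\lambda\left(1-(c_ic_j-s_is_jy)^2\right)
\]
for all $y$ in an interval. The coefficients of $y^2$ give $c_j=\lambda=0$, and then $c_i=0$. Thus $v$ is parallel to $u_i\times u_j$.

\emph{Step 3: all arcs are moving.}
Any two arcs are joined by a chain of adjacent arcs. Indeed, the braid group is transitive on arcs, and each of its standard generators sends the first standard arc to itself or to an adjacent arc. So, if some arc is frozen, there are a moving arc $x_1x_2$ and an adjacent frozen arc $x_2x_3$. Complete them to a star of disjoint arcs from $x_2$ to all the other punctures, and choose the $\beta_l$ along this star.

By Step 2, $c_1=c_2=0$ and $u_3\perp u_1,u_2$. Let $l\ge4$. If $x_2x_l$ is frozen, then $u_l\perp u_1,u_2$, so $u_l=\pm u_3$. If it is moving, then $c_l=0$ and $u_l\perp u_3$. These identities hold on $W$, hence at $\rho$. They show that every $\brho(\beta_l)$ preserves $\pm u_3$, which contradicts density.

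\emph{Step 4: the differentials span.}
Consider a first-order deformation $(\dot u_i)$ at a point of $W$, along which all $f_{\gamma_e}$ are stationary. We show that it is a conjugation.

If all $c_i$ vanish, the $u_i$ span $\RR^3$ at $\rho$, since otherwise $\brho$ would preserve the normal to their plane. So they span at a general point of $W$, and it is enough that the Gram matrix is stationary.

If some $c_j\neq0$, pick $u_k\ne\pm u_j$ and conjugate so that $\dot u_j=\dot u_k=0$. For any other $i$ there is an arc from $x_i$ to $x_j$, and there are arcs from $x_i$ to $x_k$ passing on either side of $x_j$. They show that $\dot u_i$ is orthogonal to $u_j$, to $u_k$ and to one of $\brho(\beta_j)^{\pm1}u_k$. These three vectors are independent because $\brho(\beta_j)^2\ne1$. So $\dot u_i=0$.

Lemma \ref{lem:moving}(ii) now gives $Z=X$.
\end{proof}

\subsection{Positive genus}

Given a standard basis, write $\mu=\mu_1$ and $\nu=\nu_1$. Let $T$ be the one-holed torus that carries them, let $\Sigma$ be the closure of its complement in $\dot S$, and put the base point on their common boundary.

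The directions at the base point that enter $\Sigma$ are linearly ordered. A simple loop in $\Sigma$ is \emph{positive} if its initial direction precedes its final one. We choose the order so that $\partial=[\mu,\nu]^{-1}$, the $\beta_i$, and the $\mu_j,\nu_j^{-1}$ with $j\ge2$ are positive. We say that $w'$ \emph{follows} $w$ if they meet only at the base point and both ends of $w$ precede both ends of $w'$. The same terms apply in $T$. There $\mu$, $\mu\nu$, $\mu\nu\mu$ and $\mu'=\nu\mu^{-1}\nu^{-1}$ are positive, and $\mu'$ follows $\mu$.

Mapping classes of $\Sigma$ that fix the boundary preserve positivity, and they are transitive on non-separating positive loops. Resolving loops at the base point gives the following facts, for $w$ positive in $\Sigma$.
\begin{itemize}
\item $\mu w$, $\mu\nu w$ and $\mu\nu\mu w$ are represented by non-separating simple closed curves.
\item If a positive loop $w'$ follows $w$, then $ww'$ is positive.
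\item $w^{-1}\partial$ and $\partial w^{-1}$ are positive. The former follows $w$, and $w$ follows the latter.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:orbit} for $g\ge1$]
The group $\Pi$ is generated by non-separating simple loops. For any such loop $a$, it is also generated by $a$ and the simple loops that cross $a$ once, at the base point. To see this, take band sums of one such loop with the remaining generators.

\emph{Step 1: choice of the handle.}
We first show that the functions $f_\gamma$, for $\gamma$ non-separating, separate the points of $X$. By the above, every point of $X$ has a standard basis in which $M,N$ do not commute. Then $f_\mu,f_\nu,f_{\mu\nu}$ determine $(M,N)$ up to conjugacy. By Lemma \ref{lem:basis}, the image of any other positive generator $w$ is determined by $f_w,f_{\mu w},f_{\mu\nu w},f_{\mu\nu\mu w}$, and $f_w$ is constant if $w$ is peripheral. By Hilbert's basis theorem, finitely many of these functions already separate points.

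If $\rho$ had finite order on all non-separating curves, these functions would take finitely many values on its orbit, and the orbit would be finite. But in positive genus a representation with dense image has infinite orbit \cite[Theorems A and B]{BGMW}. So we may choose $\mu$ with $M$ of infinite order. By density we may then choose $\nu$ so that $\bar N$ does not preserve the axis of $\bar M$. Then $M$ and $N$ generate a dense subgroup, and $K\ne1$. Also $K\neq-1$, because $\RE M\ne0$. Hence $\bar P^2\neq1$.

Let $F_0$ be the flow line of $\mu$. The flow of $\mu$ replaces $N$ by $Ne^{t\IM M}$, and the flow of $\nu$ replaces $M$ by $Me^{t\IM N}$. Both fix the remaining generators. Since $N$ is not orthogonal to both $1$ and $M$, the curves $\nu$ and $\mu\nu$ are moving. So is $\mu$, by Lemma \ref{lem:moving}(iii) and $\RE M\neq0$. We shrink $W$ so that $M,N$ do not commute on it.

\emph{Step 2: special loops.}
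Call a positive loop $w$ in $\Sigma$ \emph{special} if $f_{\mu w},f_{\mu\nu w},f_{\mu\nu\mu w}$ vanish on $W$. By Lemma \ref{lem:basis} this means that $\rho(w)=\pm P$ on $W$. We claim that if $w$ is not special, then all three curves are moving.

Put $q=\rho(w)$. A function $a\cos t+b\sin t$ is constant only if it is zero. If $\mu w$ is frozen, the flow of $\nu$ therefore gives $\RE(Me^{t\IM N}q)=0$ for all $t$. If $\mu\nu\mu w$ is frozen, the flow of $\mu$ gives $\RE(MNe^{t\IM M}Mq)=0$ for all $t$. In both cases $f_{\mu\nu w}$ vanishes on $W$. Finally, if $\mu\nu w$ is frozen, the two flows give $\RE(Me^{t\IM N}Nq)=\RE(MNe^{t\IM M}q)=0$ for all $t$. Then $w$ is special.

\emph{Step 3: if no loop is special, then $Z=X$.}
Let $w$ be a non-separating generator in $\Sigma$, and let $w'$ be a positive loop that crosses the curve $w$ once. The Dehn twist about $w$ sends $\mu w'$ to $\mu w''$ with $w''$ positive. Both curves are moving by Step 2. So $w$ is moving by Lemma \ref{lem:moving}(iii).

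Now take a first-order deformation at a point of $W$ along which $f_\gamma$ is stationary for all moving $\gamma$. Using $f_\mu,f_\nu,f_{\mu\nu}$, we may conjugate it so that $\dot M=\dot N=0$. For every positive generator $w$ in $\Sigma$, the functions $f_w,f_{\mu w},f_{\mu\nu w},f_{\mu\nu\mu w}$ are stationary. So $\dot\rho(w)=0$ by Lemma \ref{lem:basis}, and Lemma \ref{lem:moving}(ii) applies.

\emph{Step 4: if $w$ is special and a positive loop $w'$ follows $w$, then $\brho(w')\in\{1,\bar P\}$.}
Suppose that $w'$ is not special, so that the curve $w'\mu$ is moving. The loops $\mu,\mu',w,w'$ are disjoint away from the base point and appear there in this cyclic order. So the flow of $w'\mu$ can be normalized to fix $\rho(\mu')$ and $\rho(w)$, and to conjugate $M$ by $\exp(t\IM\rho(w'\mu))$. It preserves the identity
\[
M\rho(\mu')=K=-\rho(w)^{-2},
\]
which holds on $W$. Hence it fixes $M$, and so $M$ commutes with $\rho(w')$ on $W$. Applying the flow of $\nu$, we see that $N$ commutes with $\rho(w')$ too. Thus $\rho(w')=\pm1$.

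\emph{Step 5: if some $w$ is special, then (E1) or (E2) holds.}
Since $\rho(\partial)=-P^2$, the loops $w^{-1}\partial$ and $\partial w^{-1}$ are special too. Cut $\Sigma$ along $w$. The result has one or two components, and its boundary loops are $w$ and $w^{-1}\partial$. Let $\Sigma'$ be a component, with base point on one of these boundary loops. Every positive loop of $\Sigma'$ follows $\partial w^{-1}$ or $w$. By Step 4 its image under $\brho$ is $1$ or $\bar P$. From now on we work at $\rho$ itself.

The image of $\pi_1(\Sigma')$ is cyclic, and the based boundary maps to $\bar P\neq1$. So some other end of $\Sigma'$ (a puncture or a boundary loop) has a positive loop $\beta$ with image $\bar P$. There is only one such end, as two of them would give a positive loop with image $\bar P^2\notin\{1,\bar P\}$.

Moreover $\Sigma'$ has genus zero. Otherwise let $(a,b)$ be any standard handle in it, so that $b^{-1}$ and all the $ab^k$ are positive. Then $\brho(b)$ has order at most two and lies in $\{1,\bar P^{-1}\}$, so it is trivial. By transitivity, all non-separating positive loops of $\Sigma'$ have trivial image. But $a$ and $a\beta$ are two such loops, and $\brho(\beta)\neq1$. This is a contradiction.

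If $w$ separates $\Sigma$, each component is thus a disk with exactly one non-integral point. So $g=1$, $m=2$, and $\rho(\beta_1),\rho(\beta_2)\in\{\pm P\}$ in a suitable basis. The relation $K\rho(\beta_1)\rho(\beta_2)=(-1)^J$ gives the sign in (E1).

If $w$ does not separate, then $g=2$ and $m=0$, and we may take $\mu_2=w$. Then $\brho(\nu_2\mu_2^{-1}\nu_2^{-1})=\brho(w^{-1}\partial)=\bar P$. As $\RE P\neq0$, it follows that $\rho(\nu_2)$ conjugates $P^{-1}$ to $P$. So $\rho(\nu_2)$ is orthogonal to $1$ and $P$. Finally $\rho([\mu_1,\nu_1][\mu_2,\nu_2])=KP^2=-1$, so $J$ is odd.
\end{proof}

\section{Representations with dense image}\label{sec:dense}

In this section we prove Theorem \ref{thm:dense}. We first treat dense orbits, and then the cases (E1) and (E2).

\subsection{Dense orbits}

\begin{proposition}[Dense orbits are geometric]\label{prop:generic}
Suppose that $\chi(\bth)>0$, that $\rho$ has dense image, and that its orbit is dense in $X$. Then $\rho$ is geometric.
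\end{proposition}
\begin{proof}
Some spherical metric with angles $2\pi\bth$ exists. For $g\ge1$ this follows from $\chi(\bth)>0$ by \cite[Theorem A]{MP2}. For $g=0$, by \cite{MP1}, it is enough to know in addition that $(\th_i-1)_i$ is at $\ell^1$-distance greater than $1$ from the integer vectors with odd sum. This holds by \cite[Theorem V]{MP}, since $\rho$ is non-coaxial.

Non-coaxial pairs are dense among all decorated homomorphisms \cite[Theorem $\widehat{\rm IV}$]{MP}, and forgetting the decoration is an open map. By Lemma \ref{lem:open}, the points of $X$ that have a geometric decoration form a non-empty open invariant set. It meets the orbit of $[\rho]$, so it contains $[\rho]$.
\end{proof}

In particular, Theorem \ref{thm:dense} is now proved in genus zero.

\subsection{The exceptional representations are pull-backs}

\begin{lemma}[Descent to the sphere]\label{lem:descent}
Suppose that $M,N$ do not commute, and erase the integral points.
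\begin{itemize}
\item[(i)] Let $g=1$, $m=2$ and $\brho(\beta_1)=\brho(\beta_2)=\bar P$. There is a double cover $S\to S^2$, branched over $p_0,\dots,p_3$ and sending $x_1,x_2$ to one point $y$, such that $\brho$ is the pull-back of a homomorphism $\brho_0$. This $\brho_0$ is trivial at $p_0$, a half-turn at $p_1,p_2,p_3$, and $\bar P$ at $y$.
\item[(ii)] In case (E2) there is a double cover $S\to S^2$, branched over $p_1,\dots,p_6$, such that $\brho$ is the pull-back of a homomorphism $\brho_0$. This $\brho_0$ is trivial at $p_6$ and a half-turn at $p_1,\dots,p_5$.
\end{itemize}
In cases (E1) and (E2), $\brho_0$ has dense image and infinite mapping class group orbit.
\end{lemma}
\begin{proof}
Choose $r_2\in\Sph$ orthogonal to $M$ and $N$. Then $r_1=Mr_2^{-1}$ and $r_3=Nr_2^{-1}$ are imaginary, and $K=-(r_1r_2r_3)^2$. Since $P^{-2}=-K\ne-1$, we get $r_1r_2r_3=\pm P^{-1}$.

(i) The orbifold group of the quotient is $\langle e_0,\dots,e_3,c\mid e_i^2,\ e_1e_2e_3ce_0\rangle$. A standard basis of the cover is $\mu_1=e_1e_2$, $\nu_1=e_3e_2$, $\beta_1=c$, $\beta_2=e_0ce_0$. Send $e_i$ to $\bar r_i$ for $i=1,2,3$, send $e_0$ to $1$, and send $c$ to $\bar P$.

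(ii) Now the group is $\langle e_1,\dots,e_6\mid e_i^2,\ e_1\cdots e_6\rangle$. Take $\mu_1,\nu_1$ as before, $\mu_2=e_4e_5$ and $\nu_2=e_6e_5$. Send $e_1,e_2,e_3$ as before, and send $e_4,e_5,e_6$ to $\bar P\brho(\nu_2)$, $\brho(\nu_2)$ and $1$.

For the last claim, the image of $\brho_0$ contains $\bar M$ and $\bar N$. The Dehn twist about $e_1e_2$ fixes $r_3$ and moves $r_2$ by the rotation $\bar M^{\pm1}$, which has infinite order. The vector $r_2$ is orthogonal to the axis of $\bar M$. The vector $r_3$ is off this axis, since $\bar N$ does not preserve it. So $\langle r_2,r_3\rangle^2$ takes infinitely many values on the orbit.
\end{proof}

\subsection{The obstruction}

The next proof adapts Poincar\'e's argument that a projective structure on a given Riemann surface is determined by its monodromy.

\begin{proposition}[Obstructed homomorphisms are not geometric]\label{prop:obstr}
If $\rho$ is obstructed, then no decoration of $\rho$ is geometric.
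\end{proposition}
\begin{proof}
Erase the points with $\th_i=1$. The equality $\rho(\beta_1)=-\rho(\beta_2)$ means that $u(\beta_1)=u(\beta_2)$. It also gives $K=-\rho(\beta_1)^{-2}\ne1$, because $2\alpha\notin\ZZ$. So $\rho(\beta_1)=\pm P$ and Lemma \ref{lem:descent}(i) applies.

Suppose that $f$ is a developing map for $(\rho,u)$. For the conformal structure of the metric, $z\mapsto x_1+x_2-z$ is a holomorphic involution $\sigma$ of the torus that exchanges $x_1$ and $x_2$. Since Teichm\"uller space is connected, its isotopy class does not depend on the conformal structure. So it is the class of the deck involution in Lemma \ref{lem:descent}(i), and a suitable lift $\tilde\sigma$ acts on $\Pi$ as conjugation by $e_0$. As $\brho_0(e_0)=1$, the map $h=f\circ\tilde\sigma$ is $\brho$-equivariant too.

Choose the coordinate on $\Sph$ so that $u(\beta_1)=0$. Near $x_1$ we have $f=z^\alpha\phi(z)$ and $h=z^{\alpha+1}\psi(z)$, with $\phi,\psi$ holomorphic and non-vanishing. In particular $f\neq h$. The expression
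\[
q=\frac{df\,dh}{(f-h)^2}
\]
is M\"obius invariant, so it defines a $\sigma$-invariant meromorphic quadratic differential on $\dot S$. It has no zeros, because $f$ and $h$ are local biholomorphisms. The local forms show that it has a simple pole at $x_1$, and so also at $x_2$. But a quadratic differential on a torus has degree zero. This is a contradiction.
\end{proof}

\begin{example}[A non-geometric representation in genus zero]\label{ex:sphere}
Let $\alpha\in(\frac14,\frac12)$ be irrational and $\bth=(\alpha+1,\alpha,\alpha,\alpha)$, so that $\chi(\bth)=4\alpha-1>0$. Take $v,v'\in\Sph$ with $\langle v,v'\rangle=\cot^2(\pi\alpha)$, and put $C=-e^{\pi\alpha v}$ and $D=-e^{\pi\alpha v'}$. Then $(CD)^2=-1$. So $(\beta_1,\dots,\beta_4)\mapsto(-C,D,C,D)$ defines $\rho\in\Hom_{\bth}$, and its image is dense.

The pair $(\brho,u)$ is invariant under the involution that exchanges $\beta_1$ with $\beta_3$ and $\beta_2$ with $\beta_4$. This mapping class has a holomorphic representative for every conformal structure. If $\rho$ were geometric, the differential $q$ above would have no zeros, simple poles at $x_1,x_3$, and poles of order at least two at $x_2,x_4$. Its degree would be at most $-6$, instead of $-4$. So $\rho$ is not geometric.
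\end{example}

\subsection{Two families of spherical tori}

Call a simple arc between two conical points \emph{antipodal} if its endpoints develop to antipodal points, and \emph{closing} if they develop to the same point. The constructions below use cutting and gluing in the style of \cite{MP1,MP2}.

\begin{lemma}[Tori with a distinguished arc]\label{lem:tori}
Let $0<\th_1<\th_2$.
\begin{itemize}
\item[(i)] If $\th_2-\th_1>2$, there is a spherical torus with angles $2\pi(\th_1,\th_2)$ that has both an antipodal arc and a closing arc from $x_1$ to $x_2$.
\item[(ii)] If $\th_2-\th_1<2<\th_1+\th_2$, there is such a torus with an antipodal arc from $x_1$ to $x_2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) View a lune of angle $\pi(\th_2-\th_1-2)$ as a quadrilateral with sides of length $\pi/2$, by marking the midpoints of its two sides. Gluing opposite sides gives a torus with one conical point, of angle $2\pi(\th_2-\th_1-1)$.

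Take a sphere with two antipodal conical points of angle $2\pi\th_1$, and call its north pole $x_1$. Slit it along a meridian from the south pole to the equator. The result is a bigon with sides $\pi/2$ and angles $2\pi\th_1$ and $2\pi$. Insert this bigon between two glued sides of the quadrilateral. We obtain a torus in which all vertices are identified to a point $x_2$ of angle $2\pi\th_2$.

A meridian of the slit sphere is an antipodal arc from $x_1$ to $x_2$. An interior meridian of the lune is a simple geodesic loop of length $\pi$ based at $x_2$. Concatenate the two, and push the junction off $x_2$ on the side that avoids the other end of the loop. This gives a closing arc.

(ii) Put $\lambda=\frac\pi2(\th_1+\th_2-2)$. Choose a convex spherical triangle $\Delta$ with angles $a_1,a_2,a_3$ such that
\[
a_1<\lambda,\qquad a_1+a_2-a_3=\pi(\th_2-\th_1-1).
\]
One can take $a_2+a_3=\pi$ and $a_1$ small, since the right-hand side lies in $(-\pi,\pi)$. Let $\ell<\pi$ be the length of the side opposite to $a_3$.

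On a great circle mark points $v_1,v_5,v_2,v_4$ in this order, with $v_2=-v_1$, $v_4=-v_5$ and $|v_1v_5|=\ell$. Take two lunes of angle $\lambda$ on opposite sides of the circle: a lune $L$ with side $v_1v_5v_2$, and another with side $v_5v_2v_4$. Glue them along $v_5v_2$. We get a quadrilateral $v_1v_2v_4v_5$ with sides $\pi,\ell,\pi,\ell$ and angles $\lambda,\lambda+\pi,\lambda,\lambda+\pi$.

Remove from $L$ a copy $v_1v_5v_6$ of $\Delta$, with angles $a_1,a_2,a_3$ in this order. It fits because $a_1<\lambda$. Attach along $v_4v_2$ a copy $v_4v_2v_3$ of $\Delta$, again with angles $a_1,a_2,a_3$. The hexagon $v_1\cdots v_6$ has opposite sides of equal length, and its angles are
\[
\lambda-a_1,\quad\lambda+\pi+a_2,\quad a_3,\quad\lambda+a_1,\quad\lambda+\pi-a_2,\quad 2\pi-a_3 .
\]
Gluing opposite sides gives a torus. The odd vertices form a point of angle $2\pi\th_1$, and the even ones form a point of angle $2\pi\th_2$. The side $v_1v_2$ is an antipodal arc.
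\end{proof}

\subsection{The remaining cases}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Necessity follows from Gauss--Bonnet and Proposition \ref{prop:obstr}. Conversely, assume that $\chi(\bth)>0$ and that $\rho$ is not obstructed. By Propositions \ref{prop:orbit} and \ref{prop:generic} only (E1) and (E2) remain. By Lemma \ref{lem:push} we may ignore the decoration at the integral points. We apply the genus zero case of the theorem to the homomorphism $\brho_0$ of Lemma \ref{lem:descent}. It has an $\SU_2$-lift with the required peripheral traces, because the sign of the lift of one half-turn can be chosen freely.

\emph{Case (E2).} Here $J$ is odd and $\chi(\bth)=J-2>0$, so $J\ge3$. Assign the value $\frac12$ to $p_1,\dots,p_5$ and $\frac{J+1}2$ to $p_6$. This vector has $\chi=\frac{J-2}{2}>0$, so $\brho_0$ is geometric. The pulled-back metric on $S$ has monodromy $\brho$ and one conical point, of angle $2\pi(J+1)$. Lemma \ref{lem:split} splits this point as required.

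\emph{Case (E1) with $J=1$ and $\th_1=\th_2$.} Assign the value $\frac12$ to $p_1,p_2,p_3$ and $\th_1$ to $y$. This vector has $\chi=\chi(\bth)/2>0$, so $\brho_0$ is geometric. The pulled-back metric has angles $2\pi(\th_1,\th_1,2)$, the last one lying over $p_0$. It remains to mark smooth points for the indices with $\th_i=1$.

\emph{The rest of case (E1).} Note that $2\th_1,2\th_2\notin\ZZ$, because $\bar P^2\ne1$. At least one of the pairs $(\th_1+J,\th_2)$ and $(\th_1,\th_2+J)$ has entries whose difference is not $\pm1$. Indeed, otherwise either $J=1$ and $\th_1=\th_2$, or $J=0$ and $\rho$ is obstructed. By Lemma \ref{lem:split} it is enough to realize $\brho$ with that pair of angles, keeping $u(\beta_1)$ and $u(\beta_2)$. So we may assume that
\[
n=2,\qquad \rho(\beta_1)=-\rho(\beta_2),\qquad \th_1\le\th_2,\qquad \th_2-\th_1\ne1,\qquad \th_1+\th_2>2 .
\]
Comparing traces, one of $\th_2\pm\th_1$ is an odd integer.

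If $\th_2-\th_1$ is odd, it is at least $3$, and Lemma \ref{lem:tori}(i) gives a torus with a closing arc. If $\th_1+\th_2$ is odd, then $\th_2-\th_1\notin\ZZ$, and Lemma \ref{lem:tori} gives a torus with an antipodal arc. Mark this torus so that $\beta_1,\beta_2$ are chosen along the arc. In both cases its monodromy $\rho'\in\Hom_{\bth}$ satisfies $\rho'(\beta_1)=-\rho'(\beta_2)$.

A homomorphism in $\Hom_{\bth}$ with this property is determined by its restriction to the handle $T$. Indeed, the image of $\beta_1$ is the square root of $-K^{-1}$ with the prescribed non-zero trace, and this root depends continuously on $K$. The restrictions of $\rho$ and $\rho'$ to $T$ have the same boundary trace, and the former has dense image. By Proposition \ref{prop:orbit} for the once-punctured torus, the orbit of $[\rho|_T]$ under the mapping class group of $T$ has $[\rho'|_T]$ in its closure. Hence $[\rho']$ lies in the closure of the orbit of $[\rho]$. By Lemma \ref{lem:open}, $\rho$ is geometric.
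\end{proof}

\section{Coaxial and dihedral representations}\label{sec:dihedral}

In this section the image of $\rho$ is infinite and normalizes $H=\{e^{t\kk}\}$. Let $\e:\Pi\to\{\pm1\}$ be its action on $\kk$. Then $\e(\beta_i)=-1$ exactly at the non-polar points with $\th_i\notin\ZZ$. Their number is even, and we call them $x_1,\dots,x_{2l}$. Since
\[
s=2-2g-\#\{\text{polar points}\}+\sum_{x_i\text{ non-polar}}(\th_i-1),
\]
the number $s$ is an integer. In the coaxial case, the relation $\prod_i\rho(\beta_i)=1$ shows that $r$ is an integer and that $r\equiv s\pmod2$.

\subsection{Orbit closures}

After applying a mapping class, we are in one of three normal forms.
\begin{itemize}
\item[(a)] $\e$ is trivial.
\item[(b)] $l\ge1$, and $\e=1$ on all $\mu_j,\nu_j$.
\item[(c)] $l=0$, $\e(\nu_1)=-1$, and $\e=1$ on the other generators.
\end{itemize}
For (b), pushing $x_1$ along a loop changes $\e$ by the Poincar\'e dual of that loop. For (c), use that $\mathrm{Sp}_{2g}(\ZZ/2)$ is transitive on non-zero vectors. In cases (b) and (c) we may also arrange that all $\eta_i=1$, by pushing polar points along loops with $\e=-1$.

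Let $\mathcal T$ be the set of $H$-conjugacy classes of $\rho'\in\Hom_{\bth}$ that normalize $H$, have the same $\e$ as $\rho$, and agree with $\rho$ on $\beta_i$ for $i>2l$. In case (c) the relation of $\Pi$ then determines $\rho'(\mu_1)^2$, and we also require $\rho'(\mu_1)=\rho(\mu_1)$.

Let $\mathcal C$ consist of the loops $\mu_j,\nu_j$, omitting $j=1$ in case (c), and of the loops $\beta_k\beta_{k+1}$ with $1\le k\le 2l-2$. The values $\rho'(\gamma)=e^{\phi_\gamma\kk}$ for $\gamma\in\mathcal C$ identify $\mathcal T$ with the torus $H^{\mathcal C}$. Indeed, conjugation by $H$ normalizes $\rho'(\beta_1)$ in case (b) and $\rho'(\nu_1)$ in case (c). In case (b) the relation of $\Pi$ then determines $\rho'(\beta_{2l})$.

\begin{lemma}[Density in $\mathcal T$]\label{lem:torus}
The orbit of $\rho$ under the Dehn twists about curves with $\e=1$ contains a dense subset of $\mathcal T$.
\end{lemma}
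\begin{proof}
We may assume $\mathcal C\ne\emptyset$. Let $\gamma$ be a simple loop with $\e(\gamma)=1$, disjoint from $\mu_1$ in case (c). Bending along $\gamma$ by $H$ is a translation flow on $\mathcal T$, in a constant direction $\xi_\gamma$. The Dehn twist about $\gamma$ is the translation by $\phi_\gamma\xi_\gamma$.

The number $d\phi_\delta(\xi_\gamma)$ is the intersection number of $\gamma$ and $\delta$ twisted by $\e$. On $\mathcal C$ it is $\pm1$ for the pairs $\mu_j,\nu_j$, it is $\pm2$ for consecutive loops $\beta_k\beta_{k+1}$, and it is zero otherwise. This matrix is non-degenerate, so the $\xi_\gamma$ with $\gamma\in\mathcal C$ form a basis.

Let $L$ be a maximal linear subspace such that $\rho+L$ lies in the orbit closure. If $\rho(\gamma)$ has infinite order, or if $\phi_\gamma$ is non-constant on $\rho+L$, then $\gamma$ has infinite order at a dense set of points of $\rho+L$. In that case $\xi_\gamma\in L$. So, if $\xi_\gamma\in L$ and $\delta$ has non-zero twisted intersection with $\gamma$, then $\xi_\delta\in L$. The simple loops $\mu_j\mu_{j'}$ and $\mu_j\beta_1\beta_2$ link the blocks of the matrix. Hence it is enough to find one $\gamma\in\mathcal C$ with $\xi_\gamma\in L$.

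If some element of $\mathcal C$ has image of infinite order, we are done. Otherwise, since $\rho$ has infinite image, some polar $\rho(\beta_i)$ has infinite order. Take $\gamma\in\mathcal C$ of the form $\mu_j$ or $\beta_1\beta_2$. The simple loop $\gamma\beta_i$ has image of infinite order, and it has non-zero twisted intersection with $\nu_j$ or $\beta_2\beta_3$ respectively.
\end{proof}

\subsection{Realization}

\begin{proof}[Proof of Theorem \ref{thm:dihedral}]
Use a stereographic coordinate $\zeta$ on $\Sph$ that is $0$ at $\kk$ and $\infty$ at $-\kk$.

\emph{Necessity.} If $f$ is a developing map, then $\chi(\bth)>0$, and the monodromy multiplies $df/f$ by $\e$. So $df/f$ in the coaxial case, and $(df/f)^2$ in the dihedral case, descends to $S$. In the latter case it is not a square. It has the prescribed behaviour at the $x_i$. Its other singularities are the smooth points that develop to $\pm\kk$, and by a degree count there are exactly $s$ of them. So it is a model differential.

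\emph{Sufficiency.} Suppose that a model differential exists. It has a pole, because $\chi(\bth)>0$. By the contraction flow \cite[Section 3.3]{GT}, it can be chosen, with the same orders and residues, so that its flat surface is a union of half-infinite cylinders glued along horizontal segments. (If it has no zeros or simple poles of finite angle, we just cut the infinite cylinder in two.)

Replace each cylinder by a hemisphere with a conical point at its centre and the same boundary length. Place the non-polar points with $\th_i=1$ anywhere on the gluing graph. We obtain a spherical surface with angles $2\pi\bth$. Its decorated monodromy $(\rho',u')$ normalizes $H$, has the same polar points as $(\rho,u)$, and sends the non-polar points to the equator. It is coaxial exactly when $\rho$ is, and then it has the same signs $\eta_i$. Put it in normal form, and in case (c) change the sign of $\rho'(\mu_1)$ if necessary. Then $\rho'\in\mathcal T$, and $u'=u$ at the polar $\beta_i$.

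For $t>0$, the homeomorphism $\kappa_t(\zeta)=\zeta|\zeta|^{t-1}$ of $\Sph$ commutes with all rotations that preserve $\pm\kk$. Composing a developing map with $\kappa_t$ gives the developing map of another spherical metric with the same monodromy. The angles are unchanged: at polar points because $\kappa_t$ preserves $\arg\zeta$, and at the other points because $2\th_i$ is a local degree. Hence $(\rho,u)$ is geometric if and only if $(\rho,\kappa_t\circ u)$ is.

By Lemma \ref{lem:open}, there is a neighbourhood $U$ of $(\rho',u')$ that consists of geometric pairs. For small $t$, the decoration $\kappa_t\circ u$ sends all non-polar points as close to the equator as we wish. By Lemma \ref{lem:torus}, Dehn twists and conjugation by $H$ bring $\rho$ arbitrarily close to $\rho'$. They preserve the polar decorations and the distances from the equator. At the non-integral points the decoration then approaches $u'$, since it is determined by the homomorphism. At the integral non-polar points we can adjust the longitudes freely by Lemma \ref{lem:push}, because the closure of the image contains $H$. In this way we reach $U$. So $(\rho,\kappa_t\circ u)$ is geometric, and therefore so is $(\rho,u)$.

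\emph{The explicit form.} In the coaxial case, the $s$ residues $\pm1$ can be chosen to make the total residue zero if and only if $s\ge|r|$. We now quote the following results of Gendron--Tahar, for $g\geq1$.
\begin{itemize}
\item Every list of non-zero real residues with sum zero is realized in every stratum of $1$-forms with simple poles \cite[Theorem 3.3]{GT}.
\item Every list of positive quadratic residues is realized in every stratum of non-square quadratic differentials with $p\ge1$ double poles and no poles of higher order. The only exceptions are the constant lists for the strata with orders $(2p,-2^{p})$ and $(p+1,p-1,-2^{p})$, where $g=1$ and $p$ is even \cite[Theorem 3.1]{GT}.
\end{itemize}
These give (i) and (ii). For $g=0$ the corresponding statements are \cite[Theorems 3.2 and 3.4]{GT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If the image is dense, then $u$ takes infinitely many values. Theorem \ref{thm:dense} applies, using \cite[Theorem C]{BM} when $g=0$. Otherwise all points are polar, so $u$ takes at most two values. In that case $s=2-2g-n<0$, and $(\rho,u)$ is not geometric by Theorem \ref{thm:dihedral}.
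\end{proof}

\end{document}
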